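\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\newcommand{\HH}{\widetilde H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Induced paths and the regularity of edge ideals]{Bounds on the regularity of edge ideals by way of induced paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the logarithmic bounds of Dao, Huneke and Schweig for the regularity of $k$-steps linear edge ideals, with their constants and over any field. After Hochster's formula, it consists of finding disjoint sets of vertices along an induced path. Letting the path branch improves the bounds to $O(\sqrt{\log n})$ for $k=1$ and to $O(\log\log n)$ for $k\geq 2$, where $n$ is the number of variables.
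\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of a known bound on the regularity of the edge ideal $I(G)$ of a graph $G$. The bound addresses the following problem.

\begin{question}
How large can the regularity of $I(G)$ be if the first $k$ steps of its minimal free resolution are linear?
\end{question}

With no such hypothesis, the regularity of an edge ideal in $n$ variables can reach $\frac n2+1$. Dao, Huneke and Schweig \cite[Section 4]{DHS} showed that one linear step already makes it at most logarithmic.

\begin{theorem}[Dao, Huneke, Schweig]\label{main}
Let $G$ be a graph with $n$ vertices and at least one edge, and suppose that $I(G)$ is $k$-steps linear, where $k\geq1$. Then
\begin{equation}\label{nbound}
\reg I(G)\leq \log_{\frac{k+4}{2}}\left(\frac{(n-1)\ln\left(\frac{k+4}{2}\right)}{k+1}+\frac{2}{k+4}\right)+3.
\end{equation}
If $G$ has maximum degree $d\geq2$, then also\footnote{The condition $d\geq 2$ is not stated in \cite{DHS}. If $d=1$, then $G$ has just one edge and $\reg I(G)=2$, so \eqref{dbound} holds for $k\leq 2$ and fails for $k\geq3$.}
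\begin{equation}\label{dbound}
\reg I(G)\leq \log_{\frac{k+4}{2}}\left(\frac{d}{k+1}\right)+3.
\end{equation}
\end{theorem}

The original proof builds a nested sequence of ``trimmed'' subgraphs from vertices of maximum degree, and uses Fr\"oberg's theorem to find an induced cycle in the complement of a late term. Averaging degrees over this cycle gives a system of inequalities, whose solution is \eqref{dbound}. A second induction, governed by a differential equation, then gives \eqref{nbound}. Blekherman and Jung \cite[Theorem 7.2]{BJ} reach a bound in $n$ directly, again with nested trimmings and a degree count over a cycle. Using structure theorems for perfect and even-hole-free graphs, they also raise the base of the logarithm to $\frac{k+5}{2}$.

The earlier argument closest to ours is due to Adiprasito, Nevo and Tancer \cite[Section 5]{ANT}. They show that if a graph has no induced $4$-cycle and its clique complex has homology in dimension $r$, then each vertex has at least $2^r$ non-neighbors. Their proof is short, but its base $2$ is too small to give Theorem \ref{main} for any $k$. The idea of inducting on the number of non-neighbors of an \emph{arbitrary} vertex is theirs, as is the idea of finding disjoint sets of non-neighbors in different links.

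They use the links of two neighbors of the given vertex. We use instead the links along an induced path leading away from it, in the spirit of the Moore bound for graphs of large girth. This yields $(k+1)^r$ non-neighbors at once, which is enough when $k\geq2$. For $k=1$ we let the path fork once and obtain the base $3$. Both \eqref{nbound} and \eqref{dbound} follow from this one count. The nested sequence, the vertices of extremal degree, the averaging and the second induction are no longer needed, and the only results we quote are Hochster's formula and the Mayer--Vietoris sequence.

Section \ref{prelim} translates the problem into the language of clique complexes, and Section \ref{regularity} proves Theorem \ref{main}. Section \ref{sharper}, which is not needed for that proof, shows by the same method that the logarithmic bound is not asymptotically optimal. This answers a question from \cite[Section 6]{DHS}. Two further questions are raised in Section \ref{open}.

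\section{Preliminaries}\label{prelim}

Fix a field $K$ and an integer $k\geq1$. All graphs are finite and simple, and we identify a set of vertices with the subgraph it induces. The set of neighbors of a vertex $w$ is written $N(w)$. Two vertices are \emph{non-neighbors} if they are distinct and not adjacent. A \emph{hole} is an induced cycle of length at least $4$. For a graph $\Gamma$, we write $\HH_r(\Gamma)$ for the reduced homology over $K$ of the simplicial complex of cliques of $\Gamma$.

The edge ideal $I(G)$ is generated by the products $xy$ of adjacent vertices of $G$, in the polynomial ring $S$ over $K$ whose variables are the vertices. It is \emph{$k$-steps linear} if $\Tor_i^S(I(G),K)_j=0$ whenever $1\leq i\leq k$ and $j\neq i+2$. Its regularity is the largest $j-i$ with $\Tor_i^S(I(G),K)_j\neq0$.

\begin{theorem}[Hochster's formula, {\cite[Corollary 5.12]{MS}}]\label{hochster}
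For $i\geq0$,
\[
\dim_K\Tor_i^S(I(G),K)_j=\sum_{W}\dim_K\HH_{j-i-2}(W),
\]
where $W$ runs over the $j$-vertex induced subgraphs of the complement $G^c$.
\end{theorem}

\begin{definition}
For $r\geq0$, an \emph{$r$-pair} $(\Gamma,v)$ consists of a graph $\Gamma$ and a vertex $v$ of $\Gamma$, such that $\HH_r(\Gamma)\neq0$ and $\Gamma$ has no hole of length at most $k+3$. We write $A(\Gamma,v)$ for the set of non-neighbors of $v$.
\end{definition}

\begin{corollary}\label{translate}
Suppose that $I(G)\neq 0$ is $k$-steps linear of regularity $r+2$, and let $d$ be the maximum degree of $G$. Then there is an $r$-pair with $|A(\Gamma,v)|\leq d$.
\end{corollary}

\begin{proof}
A hole of length $j$ in $G^c$ has $\HH_1\neq0$, so it contributes to $\Tor^S_{j-3}(I(G),K)_j$. Hence $j>k+3$. (This is the easy half of \cite[Theorem 2.1]{EGHP}.) By Theorem \ref{hochster} again, some induced subgraph $\Gamma$ of $G^c$ has $\HH_r(\Gamma)\neq0$. For any vertex $v$ of $\Gamma$, the elements of $A(\Gamma,v)$ are neighbors of $v$ in $G$.
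\end{proof}

Next comes the usual passage to a minimal example; compare \cite[Section 5]{ANT}.

\begin{lemma}\label{reduce}
Let $r\geq1$. Any $r$-pair $(\Gamma,v)$ can be replaced by one on an induced subgraph, without adding elements to $A(\Gamma,v)$, so that $v$ has a neighbor and $\HH_{r-1}(N(w))\neq0$ for all $w\neq v$. We call such a pair \emph{reduced}.
\end{lemma}

\begin{proof}
The clique complex of $\Gamma$ is obtained from that of $\Gamma-w$ by attaching a cone over that of $N(w)$. The Mayer--Vietoris sequence
\[
\HH_r(\Gamma-w)\longrightarrow\HH_r(\Gamma)\longrightarrow\HH_{r-1}(N(w))
\]
shows that $\HH_r(\Gamma-w)\neq0$ whenever $\HH_{r-1}(N(w))=0$. If some $w\neq v$ has this property, delete it. If $v$ is isolated, then $v$ has this property and all other vertices lie in $A(\Gamma,v)$, so delete $v$ and let any other vertex take its role. Repeat until neither step applies.
\end{proof}

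\section{Bounding the regularity}\label{regularity}

Theorem \ref{main} is a numerical consequence of the following count. Part (2) is needed only when $k=1$.

\begin{theorem}\label{count}
Let $(\Gamma,v)$ be an $r$-pair, and let $A=A(\Gamma,v)$.
\begin{enumerate}
\item We have $|A|\geq(k+1)^r$.
\item If $r\geq2$, then $A$ is not a clique and $|A|\geq5\cdot3^{r-2}$.
\end{enumerate}
\end{theorem}

We first describe the walks along which the count takes place.

\begin{definition}
A walk $x_0,x_1,\ldots,x_\ell$ (of length $\ell$) is \emph{straight} if $x_{i-1}$ and $x_{i+1}$ are non-neighbors for $0<i<\ell$. For adjacent vertices $u$ and $w$, let $F(u,w)$ be the set of neighbors of $w$ that are non-neighbors of $u$.
\end{definition}

Thus $F(u,w)$ is the set of ways to continue a straight walk ending in $u,w$. It also equals $A(N(w),u)$, and this is what drives the induction:
\begin{equation}\tag{$*$}\label{link}
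\parbox{0.8\textwidth}{in a reduced $r$-pair $(\Gamma,v)$, each set $F(u,w)$ with $w\neq v$ is the set of non-neighbors of the $(r-1)$-pair $(N(w),u)$.}
\end{equation}

\begin{lemma}\label{walk}
In a graph with no hole of length at most $k+3$, every straight walk of length at most $k+2$ is an induced path.
\end{lemma}

\begin{proof}
Otherwise, choose $x_i$ and $x_j$ equal or adjacent, with $j-i\geq2$ as small as possible. The walk is straight, so $j-i\geq3$. Then $x_i\neq x_j$, since $x_i$ is not adjacent to $x_{j-1}$. Hence $x_i,\ldots,x_j$ is a hole of length at most $k+3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We induct on $r$. When $r\geq1$, Lemma \ref{reduce} lets us assume that the pair is reduced.

(1) If $r=0$, then $\Gamma$ is disconnected and $A\neq\emptyset$. Let $r\geq1$. By \eqref{link} and induction, $|F(u,w)|\geq(k+1)^{r-1}$ whenever $w\neq v$. So a straight walk can be continued as long as it does not end at $v$. Start with $x_0=v$ and any neighbor $x_1$, and continue to a straight walk $x_0,\ldots,x_{k+1}$; Lemma \ref{walk} rules out a return to $v$. Put
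\[
F_j=F(x_{j-1},x_j)\qquad(1\leq j\leq k+1).
\]
If $y\in F_j$, then $x_0,\ldots,x_j,y$ is straight, and hence is an induced path. Thus $y\in A$, and for $1\leq i<j$ the vertex $y$ lies outside $N(x_i)\supseteq F_i$. So $F_1,\ldots,F_{k+1}$ are disjoint subsets of $A$, and $|A|\geq(k+1)^r$.

(2) Let $r=2$. By (1), $A$ is not empty. For each $x\in A$ we have $\HH_1(N(x))\neq0$, so $N(x)$ contains a hole $C$: otherwise (1) would apply to $N(x)$ with arbitrarily large $k$. The vertices of $C$ outside $A$ are common neighbors of $v$ and $x$. As there is no hole of length $4$, they are pairwise adjacent, so there are at most two of them. Since $|C|\geq5$, every $x\in A$ therefore has three neighbors in $A$ that do not form a clique. In particular $A$ contains two non-neighbors $y,y'$. Counting these and three neighbors of $y$ gives $|A|\geq5$.

Now let $r\geq3$, and let $w$ be a neighbor of $v$. By \eqref{link} and induction, the subset $F(v,w)$ of $A$ contains two non-neighbors $x,x'$. If $y\in F(w,x)$, then both $v,w,x,y$ and $x',w,x,y$ are straight, so $y$ is a non-neighbor of $v$, $w$ and $x'$. The same holds with $x$ and $x'$ exchanged. Hence
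\[
F(v,w),\qquad F(w,x),\qquad F(w,x')
\]
are disjoint subsets of $A$. By induction each has at least $5\cdot3^{r-3}$ elements.
\end{proof}

It remains to compare constants.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\alpha=\frac{k+4}{2}$ and $r=\reg I(G)-2$, and let $d\leq n-1$ be the maximum degree of $G$. The bounds \eqref{nbound} and \eqref{dbound} follow, respectively, from
\[
d\ln\alpha\geq(k+1)\left(\alpha^{r-1}-\alpha^{-1}\right)
\qquad\text{and}\qquad
d\geq(k+1)\alpha^{r-1}.
\]
For $r=0$ the first inequality is trivial and the second holds when $d\geq2$. For $r\geq1$ we apply Corollary \ref{translate} and Theorem \ref{count}.

If $k\geq2$, both inequalities follow from $d\geq(k+1)^r$, because $k+1\geq\alpha$ and $\ln\alpha>1$. If $k=1$, then $\alpha=2.5$ and $\ln\alpha>0.9$. For $r=1$, $r=2$ and $r\geq3$, we have $d\geq2$, $d\geq5$ and $d\geq15\cdot3^{r-3}$, respectively. In each case $0.9\,d\geq2(2.5)^{r-1}-0.8$ and $d\geq2(2.5)^{r-1}$.
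\end{proof}

As in \cite{DHS}, Alexander duality turns the theorem into a bound on projective and cohomological dimension.

\begin{corollary}[Dao, Huneke, Schweig]\label{dual}
Let $I$ be a square-free monomial ideal of height $2$ in $S=K[x_1,\ldots,x_n]$, and suppose that $S/I$ satisfies Serre's condition $S_{k+1}$. Then $\cd(I,S)=\pd(S/I)$ is at most the right-hand side of \eqref{nbound}.
\end{corollary}

\begin{proof}
By \cite{Y}, the hypotheses imply that the Alexander dual $I^\vee$ is generated by quadrics and is $k$-steps linear. Moreover $\cd(I,S)=\pd(S/I)$ by \cite{L}, and $\pd(S/I)=\reg I^\vee$ by \cite{T}.
\end{proof}

\section{Sharpening the bounds}\label{sharper}

Constantinescu, Kahle and Varbaro \cite[Corollary 4.3]{CKV} proved a doubly logarithmic bound for all $k\geq1$ when $S/I(G)$ is Cohen--Macaulay. By letting our walks branch more widely, we obtain sublogarithmic bounds without that hypothesis. Since $d<n$, they also strengthen \eqref{nbound} and Corollary \ref{dual} for fixed $k$ and large $n$.

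\begin{theorem}\label{sublog}
Suppose that $I(G)$ is $k$-steps linear and that $G$ has maximum degree $d\geq2$.
\begin{enumerate}
\item We have $\reg I(G)\leq\sqrt{2\log_2d}+5$.
\item If $k\geq2$ and $m=\lfloor k/2\rfloor+1$, then $\reg I(G)\leq\log_m\log_2d+3$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, we estimate $A=A(\Gamma,v)$ for an $r$-pair by induction on $r$, assuming that the pair is reduced. We then take $r=\reg I(G)-2$ and use Corollary \ref{translate}.

(1) We claim that for $r\geq2$ the set $A$ has at least $2^{(r-2)(r-3)/2}$ elements and contains an independent set of size $2^{r-2}+1$. Theorem \ref{count}(2) gives the case $r=2$. For $r\geq3$, take a neighbor $w$ of $v$ and, by \eqref{link}, an independent set $X\subseteq F(v,w)$ of size $2^{r-3}+1$. We saw in the proof of Theorem \ref{count}(2) that for $x\in X$, each element of $F(w,x)$ is a non-neighbor of $v$ and of all vertices of $X\setminus\{x\}$. So the sets $F(w,x)$ are disjoint subsets of $A$, and
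\[
|A|\geq2^{r-3}\cdot2^{(r-3)(r-4)/2}=2^{(r-2)(r-3)/2}.
\]
Furthermore, replacing one $x\in X$ by an independent subset of $F(w,x)$ of size $2^{r-3}+1$ gives an independent subset of $A$ of size $2^{r-2}+1$. This proves the claim. For $r\geq3$ it yields $(r-3)^2\leq2\log_2d$, and for $r<3$ there is nothing to prove.

(2) It suffices to show that for $r\geq1$ the set $A$ contains an independent set of size $2^{m^{r-1}}$. If $r=1$, take a straight walk $v,x_1,x_2,x_3,x_4$ as in the proof of Theorem \ref{count}(1). It is an induced path because $k\geq2$, so $\{x_2,x_4\}$ will do.

Let $r\geq2$ and $a=2^{m^{r-2}}$. In each $F(u,w)$ with $w\neq v$, fix an independent set $X(u,w)$ of size $a$. Fix also a neighbor $x_1$ of $x_0=v$, and consider the walks $x_0,\ldots,x_{m+1}$ with $x_{i+1}\in X(x_{i-1},x_i)$ for $1\leq i\leq m$. By Lemma \ref{walk} they never return to $v$, so there are $a^m$ of them, and they all end in $A$. If two of them part for the first time after $x_i$, then
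\[
x_{m+1},\ldots,x_{i+1},x_i,x'_{i+1},\ldots,x'_{m+1}
\]
is a straight walk of length between $2$ and $2m\leq k+2$. Its ends are therefore non-neighbors. So the last vertices of our walks form an independent set of size $a^m=2^{m^{r-1}}$.
\end{proof}

\section{Some open questions}\label{open}

No bound independent of $n$ is possible: for every $k$, there are $k$-steps linear edge ideals of arbitrarily large regularity \cite{CKV}. The correct order of growth remains to be determined. Our proof of Theorem \ref{sublog}(2) breaks down for $k=1$, because a hole of length $5$ can join the ends of two branches.

\begin{question}
Is $\reg I(G)=O(\log\log n)$ for all $1$-step linear edge ideals in $n$ variables?
\end{question}

In the other direction, we do not know whether Theorem \ref{sublog}(2) has the right order of magnitude.

\begin{question}
For fixed $k\geq2$, are there $c>0$ and $k$-steps linear edge ideals in arbitrarily many variables $n$ with $\reg I(G)\geq c\log\log n$?
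\end{question}

\end{document}
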